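\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Local existence for the Euler--Poisson system]
{A short proof of local existence for the Euler--Poisson system
  in weighted fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Brauer and Karp solved the Euler--Poisson system locally in time in
  weighted Sobolev spaces of fractional order, for densities which need
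  not have compact support. We give a short proof of their theorem, for
  a range of parameters which contains theirs. Once the space
  derivatives are replaced by central difference quotients, the whole
  coupled system is an ordinary differential equation in the weighted
  space, and its solutions converge as the step tends to zero. The proof
  starts from elementary inequalities in $H^s$. It uses no existence
  theorem for hyperbolic systems, no isomorphism theorem for the
  Laplacian and no composition estimate of fractional order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A self-gravitating barotropic gas in $\R^3$ is governed by the
Euler--Poisson system
\begin{align*}
  \partial_t\rho+\partial_a(\rho v^a)&=0,\\
  \rho\,(\partial_tv^a+v^b\partial_bv^a)+\partial_ap&=-\rho\,\partial_a\phi,\\
  \Delta\phi&=4\pi\rho.
\end{align*}
Repeated indices $a,b$ are summed from $1$ to $3$, the potential $\phi$
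vanishes at infinity, and the pressure is $p=K\rho^\gamma$ with $K>0$
and $\gamma>1$. The second equation degenerates as $\rho\to0$. Makino's
remedy \cite{Makino} is to pass to the unknown $w\geq0$ defined by
\begin{equation*}
  \rho=c\,w^\beta,\qquad \beta=\frac{2}{\gamma-1},\qquad
  c=\bigl(\beta\sqrt{K\gamma}\bigr)^{-\beta}.
\end{equation*}
This leads to the Euler--Poisson--Makino system
\begin{align}
  \label{eq:epm1}
  \partial_tw+v^a\partial_aw+\beta^{-1}w\,\partial_av^a&=0,\\
  \label{eq:epm2}
  \partial_tv^a+v^b\partial_bv^a+\beta^{-1}w\,\partial_aw&=-\partial_a\phi,\\
  \label{eq:epm3}
  \Delta\phi&=4\pi c\,w^\beta.
\end{align}

Makino solved this system locally in time for compactly supported
densities. B\'ezard \cite{Bezard} treated it in the spaces $H^s$, and
Gamblin \cite{Gamblin} in the uniformly local spaces of Kato
\cite{Kato}. The first setting excludes the static solution for
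$\gamma=\frac65$, whose Makino variable decays only like $|x|^{-1/2}$.
The second does not force the velocity to decay. Brauer and Karp
\cite{BK} avoided both drawbacks by working in Triebel's weighted spaces
$H_{s,\delta}$ \cite{Triebel}, and it is their theorem that we reprove.

We know of no other proof of that theorem. The sequel \cite{BKflow} adds
the continuity of the flow map and refers to \cite{BK} for existence.
Blanc, Danchin, Ducomet and Ne\v{c}asov\'a \cite{BDDN} construct global
expanding solutions of fractional regularity by Fourier truncation, but
their Makino variable lies in the unweighted space $H^s$. The work
closest to ours in method is that of Oliynyk
\cite[Appendix~B]{Oliynyk}, who solves symmetric hyperbolic systems in
weighted spaces of integer order by means of mollifiers.

\subsection{Structure of the proof and organization of the paper}

We do not separate the hyperbolic equations from the elliptic one, and
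we do not linearize. The gravitational force is a locally Lipschitz
function of $w\in H_{s,\delta}$, so it can be left as it is. The only
unbounded operators are the derivatives $\partial_a$, and we replace
them by central difference quotients. These fit the weighted norm, which
is built from dyadic cut-offs and dilations: a difference quotient is
skew-adjoint, it has an explicit commutator with a cut-off, and a
dilation merely changes its step. We obtain an ordinary differential
equation in $H_{s,\delta}$ with the original initial data. A single
energy estimate then gives the uniform bound, the convergence and the
uniqueness.

The individual devices are classical. Solving symmetric systems by
finite differences goes back to Friedrichs \cite{Friedrichs}, and the
version with continuous time is used for linear systems by Rauch
\cite[Ch.~2]{Rauch}. Boundedness in a high norm, convergence in a low
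norm, and continuity in time by way of uniqueness and weak continuity
are as in \cite{KatoLai} and \cite[Ch.~2]{Majda}. The elliptic estimate
belongs to the theory of \cite{NW,Cantor,McOwen}, in which rescaling to
a fixed annulus is a standard technique, see \cite{Bartnik}. From
\cite{BK} we take the use of a dyadic inner product and the observation
that the power $w^\beta$ gains the two orders of decay which the Poisson
equation requires. A Lipschitz condition on the source similar to
\eqref{eq:G} below appears in \cite{BKflow}. Our contribution is the way
these are combined, which makes most of the machinery of \cite{BK}
unnecessary.

Section \ref{sec:main} states the theorem and compares the two proofs.
Section \ref{sec:spaces} contains what we need about $H_{s,\delta}$,
Section \ref{sec:tools} the estimates, and Section \ref{sec:proof} the
proof of the theorem. Three textbook inequalities in $H^s$ are proved in
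the Appendix.

\section{Main results}
\label{sec:main}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$,
$\Lambda^r=(1-\Delta)^{r/2}$ and $\|u\|_{H^r}=\|\Lambda^ru\|_{L^2}$, and
$[\beta]$ is the integer part of $\beta$. As in \cite{BK}, fix
nonnegative functions $\psi_j\in C_0^\infty(\R^3)$, $j\geq0$, with
$|\partial^\alpha\psi_j|\leq C_\alpha2^{-|\alpha|j}$ and
\begin{equation*}
  \supp\psi_j\subset\{2^{j-2}\leq|x|\leq2^{j+1}\},\qquad
  \psi_j=1\ \text{ on }\ \{2^{j-1}\leq|x|\leq2^j\},
\end{equation*}
where for $j=0$ the lower bounds on $|x|$ are dropped.

\begin{defn}[Weighted fractional Sobolev spaces]
  Put $P_ju(y)=(\psi_ju)(2^jy)$. For $r\geq0$ and $\delta\in\R$ let
  \begin{equation*}
    \langle u,z\rangle_{r,\delta}
    =\sum_{j=0}^\infty2^{(2\delta+3)j}\langle P_ju,P_jz\rangle_{H^r},
    \qquad \|u\|_{r,\delta}^2=\langle u,u\rangle_{r,\delta}.
  \end{equation*}
  The space $H_{r,\delta}$ consists of all $u\in H^r_{\rm loc}(\R^3)$
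  with $\|u\|_{r,\delta}<\infty$.
\end{defn}

\begin{thm}[Well posedness of the Euler--Poisson--Makino system]
  \label{thm:main}
  Assume that $1<\gamma<\frac53$ and
  \begin{equation}
    \label{eq:range}
    \frac{2}{\beta-1}-\frac32\leq\delta<-\frac12,\qquad s>\frac52,\qquad
    s\leq[\beta]\ \text{ if }\ \beta\notin\N.
  \end{equation}
  For every $M>0$ there is $T>0$ with the following property. If
  $U_0=(w_0,v_0)\in H_{s,\delta}$, $\|U_0\|_{s,\delta}\leq M$ and
  $w_0\geq0$, then \eqref{eq:epm1}--\eqref{eq:epm3} has exactly one
  solution $U=(w,v)$ such that $U(0)=U_0$, $w\geq0$ and
  \begin{equation}
    \label{eq:class}
    U\in C([0,T],H_{s,\delta}),\qquad
    U-U_0\in C^1([0,T],H_{s-1,\delta+1}).
  \end{equation}
\end{thm}

\begin{rem}[Relation to the original statement]
  The hypotheses in \cite{BK} are
  $\frac{2}{[\beta]-1}-\frac32\leq\delta<-\frac12$ and $s>\frac52$, with
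  $s<\frac52+\beta-[\beta]$ if $\beta\notin\N$. They imply
  \eqref{eq:range}. Indeed, their condition on $\delta$ implies ours and
  forces $[\beta]\geq4$, so that $s<\frac72<[\beta]$ if $\beta\notin\N$.
  Theorem \ref{thm:main} also covers $\frac32<\gamma<\frac53$, where
  their interval for $\delta$ is empty.

  The second condition in \eqref{eq:class} is written in \cite{BK} as
  $U\in C^1([0,T],H_{s-1,\delta+1})$. This has to be read as in
  \eqref{eq:class}, because $U_0$ itself need not belong to
  $H_{s-1,\delta+1}$. When it does, the two formulations coincide.
\end{rem}

\subsection{Properties of the solutions}

For $\gamma=\frac65$ and $-\frac{23}{18}\leq\delta<-1$ the admissible
data include the static solutions, whose Makino variable is a multiple
of a dilate of $\langle x\rangle^{-1/2}$. Concerning mass and energy we
have the following.

\begin{cor}[Finite mass and energy]
  \label{cor:mass}
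  If in addition $\delta>\frac3\beta-\frac32$, then $\rho$, $\rho|v|^2$,
  $\rho^\gamma$ and $\rho\phi$ are integrable at each time.
\end{cor}

Some additional restriction is necessary here. For
$\delta<\frac3\beta-\frac32$ the function
$w_0=\langle x\rangle^{-3/\beta}$ lies in $H_{s,\delta}$, and the
corresponding mass is infinite.

\subsection{The advantages of the present proof}

\begin{itemize}
\item The proof in \cite{BK} has two nested limits. The Euler equations
  with a given force are solved by smoothing the data and iterating
  linear hyperbolic problems. Gravity is then added through a
  fixed--point theorem with two norms. Here there is one ordinary
  differential equation and one limit.
\item The energy estimates in $H_{s,\delta}$ and in $H_{0,\delta}$ are
  the same three-term identity, Lemma \ref{lem:energy}. It is needed
  only for difference quotients, so no extra regularity is required to
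  justify it.
\item The density is controlled in \cite{BK} by a lemma on multiple
  products, Kateb's theorem on $|u|^\beta$ in fractional spaces, and a
  separate estimate for differences. All three are replaced by Lemma
  \ref{lem:power}, which rests on homogeneity and the ordinary chain
  rule.
\item Cantor's isomorphism theorem and the interpolation theorem for
  $H_{s,\delta}$ are replaced by a direct bound for Newton's integral,
  Lemma \ref{lem:elliptic}. The duality, density and Moser type theorems
  for $H_{s,\delta}$ are not used either.
\end{itemize}

\section{Weighted fractional Sobolev spaces}
\label{sec:spaces}

Throughout, $\mu=\delta+\frac32$, so that $\|u\|_{r,\delta}$ is the
$\ell^2$ norm of the sequence $2^{\mu j}\|P_ju\|_{H^r}$. The constants
implied by $\lesssim$ may depend on $K$, $\gamma$, the indices of the
spaces and the cut-off functions. They never depend on $j$ or on the
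step $h$ introduced below. Our starting point is the following list of
standard facts, proved in the Appendix.

\begin{prop}[Inequalities in $H^s(\R^3)$]
  \label{prop:Hs}
  \hfill
  \begin{enumerate}
  \item[(i)] If $\sigma>\frac32$ and $0\leq r\leq\sigma$, then
    $H^\sigma$ embeds in the bounded continuous functions and
    $\|fg\|_{H^r}\lesssim\|f\|_{H^\sigma}\|g\|_{H^r}$.
  \item[(ii)] If $s>\frac52$, then
    $\|[\Lambda^s,f]g\|_{L^2}\lesssim\|f\|_{H^s}\|g\|_{H^{s-1}}$.
  \item[(iii)] If $k\geq2$ is an integer, $g\in C^k(\R)$ and $g(0)=0$,
    then $\|g(z)\|_{H^k}$ is bounded on the set $\|z\|_{H^k}\leq1$.
  \end{enumerate}
\end{prop}

Several properties of the weighted spaces can be read off from the
definition. The norm increases with $r$ and $\delta$. A Cauchy sequence
converges in $H^r_{\rm loc}$, and then in norm by Fatou's lemma, so
$H_{r,\delta}$ is a Hilbert space. Hence a sequence which is bounded in
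$H_{s,\delta}$ and converges in $H_{0,\delta}$ converges weakly in
$H_{s,\delta}$, since it has only one possible weak cluster point.
H\"older's inequality in $j$ and in the Fourier variable gives
\begin{equation}
  \label{eq:interp}
  \|u\|_{r,\delta}\leq\|u\|_{0,\delta}^{1-r/s}\|u\|_{s,\delta}^{r/s},
  \qquad 0\leq r\leq s.
\end{equation}
Finally, the embedding in (i), applied to $P_ju$ and $\nabla P_ju$,
shows that for $\sigma>\frac32$
\begin{equation}
  \label{eq:pointwise}
  |u(x)|\lesssim\langle x\rangle^{-\mu}\|u\|_{\sigma,\delta},\qquad
  |\nabla u(x)|\lesssim\langle x\rangle^{-\mu-1}\|u\|_{\sigma+1,\delta}.
\end{equation}

The one further fact we need is that the cut-offs may be widened. The
functions $\theta_j(y)=\psi_j(2^jy)$ form a bounded family in every
$H^\sigma$. Choose smooth functions $\chi_0$ and $\chi_1=\chi_2=\cdots$
with values in $[0,1]$ such that
\begin{equation*}
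  \supp\chi_j\subset\{\tfrac1{16}<|y|<8\},\qquad
  \chi_j=1\ \text{ on }\ \{\tfrac18\leq|y|\leq4\},
\end{equation*}
again without the lower bounds if $j=0$. Thus $\chi_j=1$ within distance
$\frac18$ of $\supp\theta_j$. Put $\tP_ju(y)=\chi_j(y)u(2^jy)$, so that
$P_ju=\theta_j\tP_ju$.

\begin{lem}[Wider cut-offs]
  \label{lem:wide}
  For $r\geq0$ and $\delta\in\R$ we have
  $\sum_j2^{2\mu j}\|\tP_ju\|_{H^r}^2\lesssim\|u\|_{r,\delta}^2$. In
  particular,
  \begin{equation}
    \label{eq:piece}
    \|\tP_ju\|_{H^r}\lesssim2^{-\mu j}\|u\|_{r,\delta}.
  \end{equation}
\end{lem}

\begin{proof}
  Let $\Psi=\sum_l\psi_l\geq1$. Comparing supports, we find
  \begin{equation*}
    \tP_ju(y)=\frac{\chi_j(y)}{\Psi(2^jy)}\sum_{|l-j|\leq4}(P_lu)(2^{j-l}y).
  \end{equation*}
  The first factor is bounded in every $H^\sigma$, uniformly in $j$, and
  only nine different dilations occur. By Proposition \ref{prop:Hs}(i),
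  $\|\tP_ju\|_{H^r}\lesssim\sum_{|l-j|\leq4}\|P_lu\|_{H^r}$. Multiply by
  $2^{\mu j}$, square and sum.
\end{proof}

\section{Mathematical tools}
\label{sec:tools}

From now on $\gamma,s,\delta$ are as in Theorem \ref{thm:main}. The
condition on $\delta$ says that
\begin{equation}
  \label{eq:mu}
  0<\mu<1,\qquad(\beta-1)\mu\geq2.
\end{equation}

\subsection{The symmetric system and its difference approximation}

The left hand side of \eqref{eq:epm1}--\eqref{eq:epm2} is
$\partial_tU+A^a(U)\partial_aU$, where
\begin{equation*}
  A^a(U)=\begin{pmatrix}v^a&\beta^{-1}w\,e_a^{T}\\
    \beta^{-1}w\,e_a&v^aI_3\end{pmatrix}
\end{equation*}
and $e_1,e_2,e_3$ is the standard basis of $\R^3$. These matrices are
symmetric and linear in $U$. For $0\leq h\leq\frac18$ we define
\begin{equation*}
  Q^h(V,U)=A^a(V)D^h_aU,\qquad
  D^h_au(x)=\frac{u(x+he_a)-u(x-he_a)}{2h},\qquad D^0_a=\partial_a.
\end{equation*}
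The symbol of $D_a^h$ is $i\sin(h\xi_a)/h$. Since
$|\sin t|\leq\min\{1,|t|\}$ and $|\sin t-t|\leq t^2$,
\begin{equation}
  \label{eq:D}
  \begin{gathered}
    h\|D_a^hu\|_{H^s}\leq\|u\|_{H^s},\qquad
    \|D_a^hu\|_{H^{s-1}}\leq\|u\|_{H^s},\\
    \|(D_a^h-\partial_a)u\|_{L^2}\leq h\|u\|_{H^2}.
  \end{gathered}
\end{equation}
The dilation $x=2^jy$ turns the step $h$ into $2^{-j}h\leq\frac18$, and
$\chi_j=1$ within that distance of $\supp\theta_j$. Therefore
\begin{equation}
  \label{eq:scaling}
  P_jQ^h(V,U)=2^{-j}A^a(P_jV)\,D_a^{\eps}\tP_jU,\qquad\eps=2^{-j}h.
\end{equation}

\begin{lem}[Bilinear estimates]
  \label{lem:bilinear}
  For $0\leq h\leq\frac18$ and $0\leq r\leq s-1$,
  \begin{align}
    \label{eq:Q1}
    h\|Q^h(V,U)\|_{s,\delta}&\lesssim\|V\|_{s,\delta}\|U\|_{s,\delta},\\
    \label{eq:Q2}
    \|Q^h(V,U)\|_{r,\delta+1}&\lesssim\|V\|_{r,\delta}\|U\|_{s,\delta},\\
    \label{eq:Q3}
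    \|Q^h(V,U)-Q^0(V,U)\|_{0,\delta}&\lesssim h\|V\|_{s,\delta}\|U\|_{s,\delta}.
  \end{align}
\end{lem}

\begin{proof}
  By \eqref{eq:piece}, $\|\tP_jU\|_{H^s}\lesssim\|U\|_{s,\delta}$. Hence
  \eqref{eq:scaling}, Proposition \ref{prop:Hs}(i) and the three
  inequalities \eqref{eq:D} with step $\eps$ give, in this order,
  \begin{align*}
    h\|P_jQ^h(V,U)\|_{H^s}&\lesssim\|P_jV\|_{H^s}\|U\|_{s,\delta},\\
    2^j\|P_jQ^h(V,U)\|_{H^r}&\lesssim\|P_jV\|_{H^r}\|U\|_{s,\delta},\\
    \|P_j(Q^h-Q^0)(V,U)\|_{L^2}&\lesssim h\|P_jV\|_{H^s}\|U\|_{s,\delta}.
  \end{align*}
  Multiply by $2^{\mu j}$ and take $\ell^2$ norms.
\end{proof}

\subsection{The energy estimate}

\begin{lem}[Energy estimate]
  \label{lem:energy}
  For $0<h\leq\frac18$ and $r\in\{0,s\}$,
  \begin{equation*}
    |\langle Q^h(V,U),U\rangle_{r,\delta}|
    \lesssim\|V\|_{s,\delta}\|U\|_{r,\delta}^2.
  \end{equation*}
\end{lem}

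\begin{proof}
  Fix $j$ and $a$, and abbreviate
  \begin{equation*}
    B=A^a(\tP_jV),\quad D=D_a^\eps,\quad\theta=\theta_j,\quad
    u=\tP_jU,\quad z=\Lambda^r(\theta u).
  \end{equation*}
  Then $A^a(P_jV)=\theta B$ and $P_jU=\theta u$. By \eqref{eq:scaling}
  we have to estimate $\langle\theta BDu,\theta u\rangle_{H^r}$. Since
  $B$ is symmetric and $D$ is skew-adjoint,
  $\langle BDz,z\rangle_{L^2}=-\frac12\langle[D,B]z,z\rangle_{L^2}$. As
  $D$ commutes with $\Lambda^r$, it follows that
  \begin{equation*}
    \langle\theta BDu,\theta u\rangle_{H^r}
    =\langle[\Lambda^r,B]D(\theta u),z\rangle_{L^2}
    -\tfrac12\langle[D,B]z,z\rangle_{L^2}
    -\langle B[D,\theta]u,\theta u\rangle_{H^r}.
  \end{equation*}
  We claim that each term on the right is
  $O(\|B\|_{H^s}\|u\|_{H^r}^2)$. The first vanishes if $r=0$, and for
  $r=s$ the claim follows from Proposition \ref{prop:Hs}(ii) and
  \eqref{eq:D}. For the other two we use the identity
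  \begin{equation*}
    [D,f]g=\frac12\sum_{\pm}
    \frac{f(\cdot\pm\eps e_a)-f}{\pm\eps}\;g(\cdot\pm\eps e_a).
  \end{equation*}
  The quotients are bounded by $\|\nabla f\|_{L^\infty}$ in $L^\infty$
  and by $\|f\|_{H^{s+1}}$ in $H^s$. So Proposition \ref{prop:Hs}(i)
  gives $\|[D,B]z\|_{L^2}\lesssim\|B\|_{H^s}\|z\|_{L^2}$ and
  $\|B[D,\theta]u\|_{H^r}\lesssim\|B\|_{H^s}\|u\|_{H^r}$, which proves
  the claim.

  By \eqref{eq:piece}, $\|B\|_{H^s}\lesssim\|V\|_{s,\delta}$. Hence
  \begin{equation*}
    |\langle Q^h(V,U),U\rangle_{r,\delta}|
    \lesssim\|V\|_{s,\delta}\sum_j2^{2\mu j}\|\tP_jU\|_{H^r}^2,
  \end{equation*}
  and Lemma \ref{lem:wide} completes the proof.
\end{proof}

\subsection{The elliptic estimate}

Let $E\rho=\Gamma*\rho$, where $\Gamma(x)=x/|x|^3$ is the gradient of
the Newtonian kernel $-|x|^{-1}$.

\begin{lem}[The gravitational field]
  \label{lem:elliptic}
  For $r\geq0$ we have
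  $\|E\rho\|_{r+1,\delta+1}\lesssim\|\rho\|_{r,\delta+2}$.
\end{lem}

\begin{proof}
  Separating the near sources from the distant ones, we write
  \begin{equation*}
    P_jE\rho=2^j\theta_jE\tP_j\rho+\theta_jg_j,\qquad
    g_j(y)=\int\Gamma(2^jy-x)\bigl(1-\chi_j(2^{-j}x)\bigr)\rho(x)\,dx.
  \end{equation*}
  We must bound the $H^{r+1}$ norms of these two terms, multiplied by
  $2^{(\mu+1)j}$, in $\ell^2$.

  The symbol of $E$ has modulus $4\pi/|\xi|$, which is square integrable
  near the origin of $\R^3$. For $f$ supported in $\{|y|\leq8\}$ we
  therefore have
  \begin{equation*}
    \|Ef\|_{H^{r+1}}\lesssim\|\hat f\|_{L^\infty}+\|f\|_{H^r}
    \lesssim\|f\|_{H^r}.
  \end{equation*}
  So the first term contributes at most a constant times
  $2^{(\mu+2)j}\|\tP_j\rho\|_{H^r}$, and Lemma \ref{lem:wide} applies
  with the weight $\delta+2$.

  If $y\in\supp\theta_j$ and $\chi_j(2^{-j}x)\neq1$, then
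  $|2^jy-x|\gtrsim2^j+|x|$. There the kernel $\Gamma(2^jy-x)$ and each
  of its $y$--derivatives are $O((2^j+|x|)^{-2})$. Using
  $\sum_l\psi_l\geq1$, we get
  \begin{equation*}
    \|\theta_jg_j\|_{H^{r+1}}
    \lesssim\int\frac{|\rho(x)|\,dx}{(2^j+|x|)^2}
    \lesssim\sum_l2^{3l-2\max\{j,l\}}\|P_l\rho\|_{L^2}.
  \end{equation*}
  Since $2\max\{j,l\}=j+l+|j-l|$, this reads
  \begin{equation*}
    2^{(\mu+1)j}\|\theta_jg_j\|_{H^{r+1}}
    \lesssim\sum_l2^{\mu(j-l)-|j-l|}\cdot2^{(\mu+2)l}\|P_l\rho\|_{L^2}.
  \end{equation*}
  The sequence $(2^{\mu n-|n|})_{n\in\mathbb Z}$ is summable because
  $|\mu|<1$. By Young's inequality the $\ell^2$ norm of the right hand
  side is $\lesssim\|\rho\|_{0,\delta+2}$.
\end{proof}

\subsection{The nonlinear power estimate}

The approximate solutions may change sign. We therefore define the
density for all real $w$, by $F(w)=c\,w^\beta$ if $\beta\in\N$ and by
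$F(w)=c|w|^\beta$ otherwise.

\begin{lem}[Differences of powers]
  \label{lem:power}
  If $\|w\|_{s,\delta},\|\bar w\|_{s,\delta}\leq R$ and
  $0\leq r\leq s-1$, then
  \begin{equation*}
    \|F(w)-F(\bar w)\|_{r,\delta+2}\lesssim R^{\beta-1}\|w-\bar w\|_{r,\delta}.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $k$ be the integer with $s-1\leq k<s$. Then $k\geq2$. Moreover
  $F'\in C^k(\R)$, since either $F$ is a polynomial or $k+1\leq[\beta]$
  by \eqref{eq:range}. The function $F'$ is positively homogeneous of
  degree $\beta-1$, so Proposition \ref{prop:Hs}(iii), applied to
  $z/\|z\|_{H^k}$, gives
  $\|F'(z)\|_{H^k}\lesssim\|z\|_{H^k}^{\beta-1}$. Now
  \begin{equation*}
    P_j\bigl(F(w)-F(\bar w)\bigr)=P_j(w-\bar w)
    \int_0^1F'\bigl(\lambda\tP_jw+(1-\lambda)\tP_j\bar w\bigr)\,d\lambda.
  \end{equation*}
  By \eqref{eq:piece} and \eqref{eq:mu}, the $H^k$ norm of the integral
  is $\lesssim(2^{-\mu j}R)^{\beta-1}\leq2^{-2j}R^{\beta-1}$. Apply
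  Proposition \ref{prop:Hs}(i) with $\sigma=k$, multiply by
  $2^{(\mu+2)j}$ and take $\ell^2$ norms.
\end{proof}

The force is $G(U)=(0,-EF(w))$. It satisfies $G(0)=0$, and by Lemmas
\ref{lem:elliptic} and \ref{lem:power}
\begin{equation}
  \label{eq:G}
  \|G(U)-G(V)\|_{r+1,\delta+1}\lesssim R^{\beta-1}\|U-V\|_{r,\delta},
  \qquad0\leq r\leq s-1,
\end{equation}
whenever $\|U\|_{s,\delta},\|V\|_{s,\delta}\leq R$.

\section{Proof of the main results}
\label{sec:proof}

For $0\leq h\leq\frac18$ we study the equation
\begin{equation}
  \label{eq:ode}
  \partial_tU=N^h(U),\qquad N^h(U)=G(U)-Q^h(U,U).
\end{equation}
By \eqref{eq:G} with $r=s-1$, together with \eqref{eq:Q1} and
\eqref{eq:Q2}, the maps
\begin{equation}
  \label{eq:lip}
  N^h:H_{s,\delta}\to H_{s,\delta}\quad(h>0),\qquad
  N^0:H_{s,\delta}\to H_{s-1,\delta+1}
\end{equation}
are Lipschitz on bounded sets. Furthermore, for each $R$ there is
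$C_R>0$, independent of $h\in(0,\frac18]$, such that for
$\|U\|_{s,\delta},\|V\|_{s,\delta}\leq R$
\begin{align}
  \label{eq:N1}
  |\langle N^h(U),U\rangle_{s,\delta}|&\leq C_R,\\
  \label{eq:N2}
  |\langle N^h(U)-N^h(V),U-V\rangle_{0,\delta}|&\leq C_R\|U-V\|_{0,\delta}^2,\\
  \label{eq:N3}
  \|N^h(U)-N^0(U)\|_{0,\delta}&\leq C_Rh.
\end{align}
Indeed, \eqref{eq:N1} follows from Lemma \ref{lem:energy} with $r=s$ and
\eqref{eq:G} with $r=s-1$, $V=0$. For \eqref{eq:N2} write
$Q^h(U,U)-Q^h(V,V)=Q^h(U,U-V)+Q^h(U-V,V)$, and use Lemma
\ref{lem:energy}, \eqref{eq:Q2} and \eqref{eq:G}, all with $r=0$.
Inequality \eqref{eq:N3} is \eqref{eq:Q3}.

\subsection{Construction of the approximate solutions}
\label{sec:construction}

Let $\|U_0\|_{s,\delta}\leq M$, and put
\begin{equation*}
  R=M+1,\qquad T=\frac1{2C_R},\qquad I=[-T,T].
\end{equation*}
For $h>0$ the Picard--Lindel\"of theorem in $H_{s,\delta}$ gives a local
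solution $U^h$ of \eqref{eq:ode} with $U^h(0)=U_0$. As long as it stays
in the ball of radius $R$, \eqref{eq:N1} yields
\begin{equation}
  \label{eq:bound}
  \|U^h(t)\|_{s,\delta}^2\leq\|U_0\|_{s,\delta}^2+|t|/T.
\end{equation}
For $t\in I$ the right hand side is at most $M^2+1<R^2$. Since $N^h$ is
Lipschitz on the whole ball, $U^h$ exists on $I$ and satisfies
\eqref{eq:bound} there.

\subsection{Convergence in $H_{0,\delta}$}
\label{sec:convergence}

By a \emph{bounded solution} of \eqref{eq:ode} on an interval $J$ we
mean a solution in $C^1(J,H_{0,\delta})$ which is bounded in
$H_{s,\delta}$. Let $V$ be one, with step $h'\in[0,\frac18]$, with
$0\in J\subset I$ and with $V(0)=U_0$. By \eqref{eq:N2} and
\eqref{eq:N3}, the difference $W=U^h-V$ satisfies
\begin{align*}
  \Bigl|\frac12\frac{d}{dt}\|W\|_{0,\delta}^2\Bigr|
  &\leq|\langle N^h(U^h)-N^h(V),W\rangle_{0,\delta}|
    +|\langle N^h(V)-N^{h'}(V),W\rangle_{0,\delta}|\\
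  &\leq C\bigl(\|W\|_{0,\delta}^2+(h+h')^2\bigr),
\end{align*}
where $C$ depends only on $R$ and $\sup_J\|V\|_{s,\delta}$. Gronwall's
inequality gives
\begin{equation}
  \label{eq:cauchy}
  \sup_{t\in J}\|U^h(t)-V(t)\|_{0,\delta}\leq C'(h+h').
\end{equation}

Taking $V=U^{h'}$, we see that $U^h$ converges in $C(I,H_{0,\delta})$ as
$h\to0$. The limit $U$ satisfies \eqref{eq:bound}, by weak lower
semicontinuity of the norm. Fix $s'\in(\frac52,s)$. By
\eqref{eq:interp}, $U^h\to U$ in $C(I,H_{s',\delta})$. The index $s'$
also satisfies \eqref{eq:range}, so \eqref{eq:lip} holds for it.
Together with \eqref{eq:N3} this shows that $N^h(U^h)\to N^0(U)$ in
$C(I,H_{0,\delta})$. Hence $U$ is a bounded solution of
$\partial_tU=N^0(U)$ on $I$, and $U(0)=U_0$.

Taking $h'=0$ in \eqref{eq:cauchy}, we see that every bounded solution
of this equation with the value $U_0$ at $t=0$ agrees with $U$ wherever
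both are defined.

\subsection{Uniqueness and continuity in $H_{s,\delta}$}
\label{sec:continuity}

Let $V$ be a bounded solution of $\partial_tV=N^0(V)$ on any interval
$J$, and let $t_0\in J$. Apply the last two subsections to the initial
value $V(t_0)$. The resulting time $T'$ can be chosen independently of
$t_0$. For $|t-t_0|\leq T'$ we find that $V(t)$ is determined by
$V(t_0)$, and that
\begin{equation*}
  \|V(t)\|_{s,\delta}^2\leq\|V(t_0)\|_{s,\delta}^2+|t-t_0|/T'.
\end{equation*}
The first fact, used repeatedly, shows that two bounded solutions which
agree at one time agree on all of $J$. The second gives
\begin{equation*}
  \|V(t)-V(t_0)\|_{s,\delta}^2
  \leq|t-t_0|/T'-2\langle V(t)-V(t_0),V(t_0)\rangle_{s,\delta}.
\end{equation*}
Being bounded in $H_{s,\delta}$ and continuous in $H_{0,\delta}$, the
function $V$ is weakly continuous in $H_{s,\delta}$. So the right hand
side tends to zero as $t\to t_0$, and $V\in C(J,H_{s,\delta})$.

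\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $0\leq w\in H_{s,\delta}$, then $\rho=F(w)=c\,w^\beta$ is of class
  $C^1$, and $\rho\lesssim\langle x\rangle^{-2-\mu}\|w\|_{s,\delta}^\beta$
  by \eqref{eq:pointwise} and \eqref{eq:mu}. The only solution of
  \eqref{eq:epm3} which vanishes at infinity is therefore the convergent
  integral $\phi=-|x|^{-1}*\rho$, and $\nabla\phi=E\rho$. Thus for
  $w\geq0$ the system \eqref{eq:epm1}--\eqref{eq:epm3} is the equation
  $\partial_tU=N^0(U)$. A solution in the class \eqref{eq:class} is a
  bounded solution, so it is unique by Subsection \ref{sec:continuity}.

  Now let $U=(w,v)$ be the solution found in Subsection
  \ref{sec:convergence}. By Subsection \ref{sec:continuity} it belongs
  to $C(I,H_{s,\delta})$. By \eqref{eq:lip}, $N^0(U)$ is continuous with
  values in $H_{s-1,\delta+1}$, and integration in time gives
  \eqref{eq:class}.

  It remains to check the sign of $w$. By \eqref{eq:class} and
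  \eqref{eq:pointwise}, $U$ is of class $C^1$ in $(t,x)$, and $v$ and
  $\nabla v$ are bounded. Hence every point of $[0,T]\times\R^3$ lies on
  a solution of $\dot X=v(t,X)$ defined on $[0,T]$. The first component
  of $\partial_tU=N^0(U)$ is \eqref{eq:epm1}, whatever the sign of $w$,
  and it gives
  \begin{equation*}
    w(t,X(t))=w_0(X(0))
    \exp\Bigl(-\frac1\beta\int_0^t\partial_av^a(\tau,X(\tau))\,d\tau\Bigr)
    \geq0.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
  By \eqref{eq:pointwise}, $\rho=O(\langle x\rangle^{-\beta\mu})$, and
  now $\beta\mu>3$. The functions $v$, $\rho$ and $\phi$ are bounded.
\end{proof}

\appendix

\section{The inequalities in $H^s$}

\begin{proof}[Proof of Proposition \ref{prop:Hs}]
  For $\sigma>\frac32$ the Cauchy--Schwarz inequality gives
  $\|\hat f\|_{L^1}\lesssim\|f\|_{H^\sigma}$, and with it the embedding.
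  Distinguishing the cases $|\zeta|\leq|\eta|$ and $|\zeta|>|\eta|$, we
  have
  \begin{equation*}
    \langle\zeta+\eta\rangle^r\lesssim
    \langle\eta\rangle^r+\langle\zeta\rangle^\sigma\langle\eta\rangle^{r-\sigma},
    \qquad
    |\langle\zeta+\eta\rangle^s-\langle\eta\rangle^s|\lesssim
    \langle\zeta\rangle\langle\eta\rangle^{s-1}+\langle\zeta\rangle^s.
  \end{equation*}
  Insert these bounds in the convolution of $\hat f(\zeta)$ and
  $\hat g(\eta)$. Young's inequality yields
  \begin{align*}
    \|fg\|_{H^r}&\lesssim\|\hat f\|_{L^1}\|g\|_{H^r}
    +\|f\|_{H^\sigma}\|\langle\eta\rangle^{r-\sigma}\hat g\|_{L^1},\\
    \|[\Lambda^s,f]g\|_{L^2}&\lesssim
    \|\langle\zeta\rangle\hat f\|_{L^1}\|g\|_{H^{s-1}}
    +\|f\|_{H^s}\|\hat g\|_{L^1}.
  \end{align*}
  Estimating the $L^1$ norms as above, we obtain (i) and (ii).

  In (iii) the function $z$ is bounded, so $|g(z)|\lesssim|z|$ and
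  $g^{(l)}(z)$ is bounded for $l\leq k$. A derivative of $g(z)$ of order
  between $1$ and $k$ is a sum of terms
  $g^{(l)}(z)\,\partial^{\alpha_1}z\cdots\partial^{\alpha_l}z$ with
  $|\alpha_i|\geq1$ and $\sum_i|\alpha_i|\leq k$. The factors
  $\partial^{\alpha_i}z$ are bounded in $L^2$ if $l=1$, in
  $H^1\subset L^4$ if $l=2$, and in $H^2\subset L^2\cap L^\infty$ if
  $l\geq3$. In each case the product is bounded in $L^2$.
\end{proof}

\end{document}
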